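\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\e}{{\rm e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\par\noindent{\LARGE\bf
Completeness of symmetry methods for exact solutions\\ of (1+2)-dimensional Kolmogorov equation
\par}

\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We prove that symmetry methods give all closed-form solutions of the Kolmogorov equation $u_t+xu_y=u_{xx}$.
Closed forms may involve any finite nesting of algebraic operations, quadratures
and special functions defined by linear differential equations, as well as arbitrary analytic functions of~$(t,y)$.
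A solution has such a form if and only if it is invariant under linear generalized symmetries
that reduce the equation to a system of finite type.
We then find all elementary solutions.
They are generated from five Lie invariant solutions by point symmetries, recursion operators and superposition.
Liouvillian solutions are characterized as iterated extensions of the same five solutions.
The results extend to the linear heat equation and to all Kramers equations with linear force.
Among the latter, elementary solutions of non-Gaussian type exist exactly for the equations
with eight-dimensional essential Lie invariance algebras.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Explicit solutions of Fokker--Planck equations serve as transition densities, model singularities and numerical benchmarks,
and group analysis is their main systematic source.
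The lists that it produces are exhaustive only in a relative sense.
A classification of subalgebras guarantees that no invariant solution is lost,
but it does not exclude explicit solutions unrelated to symmetries.
In this paper, we settle the latter question for the equation
\begin{gather}\label{eq:K}
u_t+xu_y=u_{xx},
\end{gather}
which goes back to Kolmogorov~\cite{Kolm} and is also known as the remarkable Fokker--Planck equation.

Lie symmetries of~\eqref{eq:K} were applied to its fundamental solution in~\cite{KST}.
Koval, Bihlo and Popovych~\cite{KBP} computed its point symmetry pseudogroup, classified its Lie reductions
and built large families of solutions with generalized reductions and recursion operators.
Its generalized symmetries were described in~\cite{PKP},
where the algebra of linear ones was identified with the second Weyl algebra
and the related methods of finding solutions were developed.
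For the linear heat equation, see~\cite{KP,Olver}.
These works leave open whether closed-form solutions of another origin exist.

For linear ordinary differential equations, such questions are answered by differential Galois theory~\cite{Kolchin,PS,Singer}.
For linear evolution equations, this theory has been applied to the ordinary differential equations
that arise from a Gaussian ansatz~\cite{AS} or from separating the time~\cite{Combot}.
Without an ansatz, the solution space is infinite-dimensional,
and a closed-form solution need not satisfy any linear system of finite type with rational coefficients.
The harmonic function $\exp\exp(x+{\rm i}y)$ is an example.
We know of no earlier description of all elementary solutions, even for the heat equation.

We consider~\eqref{eq:K} within the class
\begin{gather}\label{eq:L}
\fL u=0,\qquad \fL:=\p_t+x\p_y-\p_x^2+\beta(t)y^2,
\end{gather}
with arbitrary analytic~$\beta$. Every Kramers equation with linear force is point equivalent to an equation of this class.
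Our first main result, Theorem~\ref{thm:Main}, states that a solution of~\eqref{eq:L} is of closed form
if and only if it is invariant under finitely many linear generalized symmetries
whose invariance conditions form, together with the equation, a system of finite type.
The class of closed forms, defined in Section~\ref{sec:Prelim}, is wide.
It is closed under algebraic operations, quadratures
and substitution into exponential, Airy, Bessel, Whittaker or hypergeometric functions,
and it contains all analytic functions of~$(t,y)$.

The second main result, Theorem~\ref{thm:Elem}, lists all elementary solutions.
For the equation~\eqref{eq:K}, they are generated by point symmetries, recursion operators and superposition from
\begin{gather}\label{eq:Seeds}
\begin{split}
&\bullet\ \ u^1=1,\qquad
\bullet\ \ u^2=t^{-\frac12}\e^{-\frac{x^2}{4t}},\qquad
\bullet\ \ u^3=(2t^3-1)^{-\frac12}\e^{-\frac32\frac{(y-tx)^2}{2t^3-1}},\\
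&\bullet\ \ u^4=y^{-\frac23}\e^{-\frac{x^3}{9y}},\qquad
\bullet\ \ u^5=xy^{-\frac43}\e^{-\frac{x^3}{9y}}.
\end{split}
\end{gather}
All five occur among the Lie invariant solutions in~\cite[Sections~6 and~7]{KBP}.
What is new is that nothing else is needed.
The phase $x^3/y$ also appears in the problem of elementary functions with elementary Fourier transforms~\cite{EKP}.
Theorem~\ref{thm:Liouv} gives the corresponding description of Liouvillian solutions.

The paper is arranged as follows.
Section~\ref{sec:Prelim} contains the definitions and three basic lemmas.
In Section~\ref{sec:Rational}, we treat solutions of finite-type systems whose coefficients are rational in~$x$ and arbitrary in~$(t,y)$.
In Section~\ref{sec:Complete}, we reduce all closed-form solutions to this case.
Elementary and Liouvillian solutions are classified in Section~\ref{sec:Elem},
and Section~\ref{sec:Kramers} deals with the heat and Kramers equations.
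Section~\ref{sec:Concl} discusses the scope of the results.
The facts on formal solutions that we use are proved in Appendix~\ref{sec:Formal}.

\section{Symmetry operators and closed-form solutions}\label{sec:Prelim}

Functions are complex-valued and analytic, and real solutions are covered by complexification.
We work on a polydisc~$\Omega\subset\C^3$, which may be replaced finitely many times by a smaller one, not necessarily concentric.
By $\M$, $\M_{t,y}$ and~$\M_t$ we denote the field of meromorphic functions on~$\Omega$
and its subfields of functions of~$(t,y)$ and of~$t$ only.

A direct computation shows that $\fL$ commutes with the operators
\[
\fP_f:=f\p_y+f'\p_x+\tfrac12f''x-\tfrac12f'''y,\qquad\mbox{where}\quad f=f(t),\quad f''''+4\beta f=0.
\]
For each fixed~$t$, they span $\langle\p_x,\p_y,x,y\rangle$, and their commutators are constants.
Hence the complex algebra~$\A$ generated by them is the second Weyl algebra.
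In particular, it is Noetherian and has no nonzero finite-dimensional modules.
Each $Q\in\A$ is a recursion operator and defines the generalized symmetry $(Qu)\p_u$.
For $\beta=0$, we write $\fP^i:=\fP_{t^i}$, $i=0,\dots,3$. In this case, the Lie-symmetry operators
\[
\p_t\quad\mbox{and}\quad\mathfrak K:=t^2\p_t+(tx+3y)\p_x+3ty\p_y+x^2+2t
\]
act on solutions as the elements $(\fP^1)^2-\fP^2\fP^0$ and $(\fP^2)^2-\fP^3\fP^1$ of~$\A$, see~\cite{PKP}.

Differential fields carry the three commuting derivations $\p_t$, $\p_x$, $\p_y$.
For such a field~$K$, put $\D_K:=K[\p_t,\p_x,\p_y]$.
An element~$u$ of a $\D_K$-module is \emph{$K$-finite} if $\dim_K\D_Ku<\infty$, and this dimension is its \emph{rank}.
Finiteness over a finite algebraic extension of~$K$ implies finiteness over~$K$.
Consider a chain of differential fields
\begin{gather}\label{eq:Tower}
\M_{t,y}(x)=K_0\subset K_1\subset\dots\subset K_m\subset\M,
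\end{gather}
where $K_i$ is generated over~$K_{i-1}$ by a function~$\theta_i$ and its derivatives.
The elements of~$K_m$ are called
\begin{itemize}\itemsep=0ex
\item \emph{of closed form} if each $\theta_i$ is $K_{i-1}$-finite;
\item \emph{Liouvillian} if each $\theta_i$ is algebraic over~$K_{i-1}$,
or one of the forms ${\rm d}\theta_i$, ${\rm d}\theta_i/\theta_i$ has coefficients in~$K_{i-1}$;
\item \emph{elementary} if each $\theta_i$ is algebraic over~$K_{i-1}$ or is the exponential or a logarithm of an element of~$K_{i-1}$.
\end{itemize}
Each class contains the next one.
If $g\in K_{i-1}$ is nonconstant and $\varphi$ solves a linear ordinary differential equation with polynomial coefficients,
then $\varphi(g)$ is $K_{i-1}$-finite. This accounts for the special functions named in the introduction.
The usual versions of the three notions start from $\C(t,x,y)$ and are narrower.

We call a solution~$u$ of~\eqref{eq:L} \emph{completely invariant} if there are $Q_1,\dots,Q_l\in\A$ such that $Q_1u=\dots=Q_lu=0$
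and the system formed by these equations and~\eqref{eq:L} is of finite type.
The latter means that $\fL,Q_1,\dots,Q_l$ generate a left ideal of finite codimension in~$\D_{\M_t(x,y)}$.
This codimension does not change under extension of the coefficient field.

We use Picard--Vessiot theory for several derivations, see \cite[Chapter~VI]{Kolchin} and~\cite[Appendix~D]{PS}.
By iterating algebraic and Picard--Vessiot extensions, we embed~$\M$ in an algebraically closed differential field~$\U$
with constants~$\C$ in which every compatible linear system $\p_iZ=A_iZ$, $i\in\{t,x,y\}$, has an invertible matrix solution.
In particular, closed 1-forms over~$\U$ have primitives in~$\U$.
The subfields
\[
\Bbbk:=\{f\in\U\mid f_x=0\},\qquad \Bbbk_0:=\{f\in\Bbbk\mid f_y=0\}
\]
are algebraically closed. Until the end of Section~\ref{sec:Complete}, a solution of~\eqref{eq:L} means a solution in~$\U$.
For a $K$-finite $u\in\U$ with annihilator $J\subset\D_K$, the space $V_K(u):=\{v\in\U\mid Jv=0\}$
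has dimension equal to the rank of~$u$, and it generates a Picard--Vessiot extension of~$K$.
For a solution~$u$, put $I_u:=\{Q\in\A\mid Qu=0\}$.

\begin{lemma}\label{lem:Ann}
Let $k\subset\Bbbk_0$ be a differential field containing $\C(t)$ and the coefficients~$f$ of all~$\fP_f$.
The annihilator of a solution~$u$ in~$\D_{k(x,y)}$ is generated by~$\fL$ and~$I_u$.
Hence $u$ is completely invariant if and only if it is $k(x,y)$-finite.
\end{lemma}

\begin{proof}
Modulo left multiples of~$\fL$ and after clearing denominators, any operator belongs to $k[x,y][\p_x,\p_y]=k\A$.
Write it as $\sum c_iQ_i$ with $Q_i\in\A$ and $c_i\in k$ linearly independent over~$\C$.
If $\sum c_iQ_iu=0$, then applying $\fL^j$ gives $\sum c_i^{(j)}Q_iu=0$ for all~$j$.
The Wronskian of the~$c_i$ is nonzero, so all $Q_i\in I_u$.
The last claim follows since $I_u$ is finitely generated.
\end{proof}

\begin{lemma}\label{lem:Ind}
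Let $\Bbbk_0(x,y)\subset K\subset K'\subset\U$ be differential fields.
Suppose that for each $K'$-finite solution~$u$, either $u$ is $K$-finite or $V_{K'}(u)$ contains a nonzero completely invariant solution.
Then every $K'$-finite solution is $K$-finite.
\end{lemma}

\begin{proof}
We use induction on the rank of~$u$ over~$K'$.
Let $v\in V_{K'}(u)$ be nonzero and completely invariant, and let $Q_1,\dots,Q_l$ generate~$I_v$.
The solutions~$Q_iu$ lie in the kernel of the nonzero homomorphism $\D_{K'}u\to\D_{K'}v$, $u\mapsto v$.
Thus they have smaller rank and are $K$-finite.
The quotient of $\D_Ku$ by $\sum\D_KQ_iu$ is generated by an element annihilated by $\fL,Q_1,\dots,Q_l$,
so it is finite-dimensional too.
\end{proof}

The next lemma is a standard application of Ovsyannikov's method~\cite{Ovs}.

\begin{lemma}\label{lem:Entire}
A holomorphic solution of~\eqref{eq:L} on a polydisc extends to a solution that is entire in~$x$ on the same $(t,y)$-domain.
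\end{lemma}

\begin{proof}
Put $Y:=\p_t+x\p_y+\beta y^2$, and let $\mathcal J$ be the double integration in~$x$ from the center~$x_0$.
Consider the series $\sum_n(\mathcal JY)^n\big(u|_{x=x_0}+(x-x_0)u_x|_{x=x_0}\big)$.
If $x$ is bounded and $(t,y)$ stays in a compact set,
Cauchy's inequalities on $n$ nested polydiscs bound its $n$th term by $C^{n+1}n^n/(2n)!$.
The sum is therefore entire in~$x$. It solves~\eqref{eq:L} and has the same Cauchy data at $x=x_0$ as~$u$.
\end{proof}

\section{Systems with coefficients rational in $x$}\label{sec:Rational}

We first show that the arbitrary functions of~$(t,y)$ allowed in~\eqref{eq:Tower} give nothing new.
For $v=\e^S$, the equation~\eqref{eq:L} becomes
\begin{gather}\label{eq:Ric}
S_t+xS_y+\beta y^2=S_x^2+S_{xx}.
\end{gather}

\begin{theorem}\label{thm:Rational}
Every $\Bbbk(x)$-finite solution of~\eqref{eq:L} is completely invariant.
\end{theorem}

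\begin{proof}
Let $u\ne0$ be such a solution and let $J$ be its annihilator in~$\D_{\Bbbk(x)}$.
By Lemma~\ref{lem:Formal}, the system~$J$ has a nonzero formal solution~$v$ at $x=\infty$
such that the closed form ${\rm d}v/v$ has coefficients in $\Bbbk((x^{-1/e}))$ for some $e\in\mathbb N$.
The residue of its ${\rm d}x$-component is constant by closedness. Termwise integration gives
\[
v=\e^S,\qquad S=\nu\ln x+\sum_{j\leqslant s}S_jx^j,\qquad j\in\tfrac1e\mathbb Z,\quad S_j\in\Bbbk,\quad\nu\in\C.
\]
It suffices to prove that $v$ is $\Bbbk_0(x,y)$-finite.
Indeed, the annihilator of~$v$ in $\D_{\Bbbk(x)}$ is a proper left ideal containing~$J$.
Any nonzero solution of it in~$\U$ then belongs to $V_{\Bbbk(x)}(u)$ and is completely invariant,
and Lemma~\ref{lem:Ind} applies with $K=\Bbbk_0(x,y)$.

\medskip\noindent\emph{The coefficients of~$S$.}
If the leading exponent~$s$ exceeded~3, the term with $x^{2s-2}$ in~\eqref{eq:Ric} could not cancel. Thus $s\leqslant3$.
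Put $a:=S_3$. The coefficients of~$x^4$ and of~$x^{j+1}$, $j<3$, give $a_y=9a^2$ and
\[
S_{j,y}-6ajS_j=\mbox{a polynomial in $\beta y^2$ and in $S_i$, $S_{i,t}$ with $i>j$}.
\]
If $a=0$, then all $S_j\in\Bbbk_0[y]$, and we set $F:=\Bbbk_0(y)$.
Otherwise $a=-\frac19(y-\phi)^{-1}$ with $\phi\in\Bbbk_0$.
Choose $z=(y-\phi)^{1/(3e)}$ and $\ell=\ln(y-\phi)$ in~$\Bbbk$.
The ring $\Bbbk_0[z^{\pm1},\ell]$ is stable under~$\p_t$, the operator~$\p_y$ maps it onto itself,
and the integrating factors $(y-\phi)^{2j/3}$ are units in it.
So it contains all~$S_j$, and we set $F:=\Bbbk_0(z,\ell)$.

In both cases, all derivatives of~$v$ lie in $N:=F((x^{-1/e}))v$.
Expanding coefficients in a basis of~$\Bbbk$ over~$F$, we see that
every $\Bbbk(x)$-linear relation among elements of~$N$ is a combination of $F(x)$-linear ones.
Hence $v$ is $F(x)$-finite. This completes the case $a=0$.

\medskip\noindent\emph{Removing the logarithm.}
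Let $a\ne0$. The element~$\ell$ is transcendental over~$\Bbbk_0(z)$,
and the derivation $\delta:=\p/\p\ell$ of~$F$ commutes with $\p_t$ and~$\p_y$.
Extend it to~$N$ coefficientwise, with $\delta v:=\big(\sum_j(\delta S_j)x^j\big)v$.
It then commutes with $\fL$ and with~$\A$.
We claim that $\delta$ satisfies a polynomial equation with complex coefficients on $\mathcal S:=\ker\fL|_N$.

By the degree and the leading coefficient of $hv\in N$ we mean those of the series~$h$.
If $hv\in\mathcal S$, then $h_t+xh_y=h_{xx}+2S_xh_x$, so the leading term $h_jx^j$ satisfies $h_{j,y}=6ajh_j$.
Thus, in each degree, the leading coefficients of elements of~$\mathcal S$ lie in a single line over~$\Bbbk_0$.

Choose $A=\fP_f$ and $B=\fP_g$ that commute, with $f$ and~$g$ linearly independent.
The operator~$A$ raises degrees by~3 and multiplies leading coefficients by $9a^2f$, so it is invertible on~$N$.
Put $\tau:=g/f$ and $T:=BA^{-1}=\tau+T_1$.
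Since $B-\tau A$ does not involve~$\p_y$, the $\Bbbk_0$-linear operator~$T_1$ lowers degrees.
For $\mu\in\Bbbk_0$, we can therefore define
\[
\mu(T):=\sum_{n\geqslant0}\frac{\p_\tau^n\mu}{n!}\,T_1^n,\qquad \p_\tau:=\frac1{\tau'}\p_t.
\]
The map $\mu\mapsto\mu(T)$ is a ring homomorphism.
The relations $[\fL,\mu]=\mu'$ and $[\fL,T_1]=-\tau'$ imply $[\fL,\mu(T)]=0$.
Hence the field $\mathcal C:=\Bbbk_0((\eta^{-1}))$ acts on~$\mathcal S$ via $\sum\mu_i\eta^i\mapsto\sum\mu_i(T)A^i$.
The element $\mu\eta^i$ shifts degrees by~$3i$ and multiplies leading coefficients by $\mu(9a^2f)^i$.
Take one nonzero element of~$\mathcal S$ for each residue of the degree modulo~3 that occurs.
Successive cancellation of leading terms shows that these elements span~$\mathcal S$ over~$\mathcal C$.
Thus $\dim_{\mathcal C}\mathcal S\leqslant3e$.

The operator~$\delta$ is $\mathcal C$-linear on~$\mathcal S$.
Choose $A^*$ and~$B^*$ among the operators~$\fP_h$ with $[A^*,A]=[B^*,B]=1$ and $[A^*,B]=[B^*,A]=0$.
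Commutation with $B^*$ and~$A^*$ induces on~$\mathcal C$ the derivations
$\eta^{-1}\p_\tau$ and $\p_\eta-\tau\eta^{-1}\p_\tau$, whose common constants form~$\C$.
Commuting $A^*$ and~$B^*$ with the monic minimal equation of~$\delta$ over~$\mathcal C$ gives equations of lower degree.
These must be trivial, so the minimal equation has complex coefficients, as claimed.

Consequently, $W:=\C[\delta]v$ is finite-dimensional.
If $E\subset N$ is a finite-dimensional $\D_{F(x)}$-module, then so is $E+\delta E$.
Hence all elements of~$W$ are $F(x)$-finite, and the annihilator of~$W$ in~$\D_{F(x)}$ has finite codimension.
It is stable under the action of~$\delta$ on coefficients,
so its reduced echelon basis has coefficients in the field $\Bbbk_0(x,z)$ of $\delta$-constants.
Therefore, $v$ is $\Bbbk_0(x,z)$-finite and thus $\Bbbk_0(x,y)$-finite.
\end{proof}

\section{Completeness of generalized reductions}\label{sec:Complete}

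We now remove the steps of the chain~\eqref{eq:Tower} one at a time.
One special extension has to be treated first.

\begin{lemma}\label{lem:Monodromy}
Let $x_*\in\Bbbk$, $\xi=\sqrt{x-x_*}$ and $\ell=\ln(x-x_*)$.
Every $\Bbbk(\xi,\ell)$-finite solution of~\eqref{eq:L} is completely invariant.
\end{lemma}

\begin{proof}
Let $Z=(u,\dots)$ be a basis of $\D_{\Bbbk(\xi,\ell)}u$ consisting of derivatives of the solution~$u$,
and write $\p_iZ=A_iZ$. The entries of the matrices~$A_i$ are rational functions of $(\xi,\ell)$.
Their finitely many coefficients and the elements $t$, $x$, $y$, $\beta$, $x_*$, $\xi$, $\ell$ generate a differential field over~$\mathbb Q$.
By Seidenberg's theorem~\cite{Seid}, any finitely generated differential field of characteristic zero
is isomorphic to a field of meromorphic functions on a domain, the derivations being the partial derivatives.
After a shift of coordinates, we may thus regard $t$, $x$, $y$ as coordinates,
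$\beta$ as a function of~$t$, and $x_*$ and the coefficients as functions of~$(t,y)$.
Then $\xi$ and~$\ell$ are branches of the root and, up to a constant summand, of the logarithm.

In a holomorphic fundamental matrix of the system $\p_iZ=A_iZ$, each column consists of derivatives of a solution of~\eqref{eq:L}.
By Lemma~\ref{lem:Entire}, this matrix is entire in~$x$, and so the~$A_i$ are single-valued in~$x$.
Going twice around~$x_*$ shows that they are invariant under $\ell\mapsto\ell+4\pi{\rm i}$.
Being rational in~$\ell$, they do not depend on it.
Thus $u$ is $\Bbbk(\xi)$-finite, hence $\Bbbk(x)$-finite, and Theorem~\ref{thm:Rational} applies.
\end{proof}

\begin{lemma}\label{lem:Step}
Let $\Bbbk(x)\subset K\subset\U$ be a differential field, and let $\theta\in\U$ be transcendental over~$K$.
Suppose that ${\rm d}\theta$ or ${\rm d}\theta/\theta$ has coefficients in~$K$.
Then every $K(\theta)$-finite solution of~\eqref{eq:L} is $K$-finite.
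\end{lemma}

\begin{proof}
We call the two cases additive and multiplicative, and we verify the hypothesis of Lemma~\ref{lem:Ind}.
Let $u$ be a $K(\theta)$-finite solution, $J$ its annihilator and $E:=\D_{K(\theta)}u$.
Let $\mathcal O$ run through the local rings of the places of~$K(\theta)$ over~$K$.
They are stable under the derivations. Put $E_{\mathcal O}:=\mathcal O[\p_t,\p_x,\p_y]u$.

Fix a basis of~$E$. For all but finitely many places, $E_{\mathcal O}$ lies in the $\mathcal O$-span of this basis.
If each $E_{\mathcal O}$ is finitely generated over~$\mathcal O$,
then the coordinates of all elements of~$\D_Ku$ are rational functions of~$\theta$ with poles bounded by a fixed divisor.
In this case, $u$ is $K$-finite.

\medskip\noindent\emph{Finite places.}
Let $\mathcal O$ correspond to a monic irreducible $\pi\in K[\theta]$, with $\pi\ne\theta$ in the multiplicative case.
If $\pi$ divided~$\pi_x$, then comparing leading terms would give
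$\pi_x=0$ in the additive case and $(\pi/\theta^{\deg\pi})_x=0$ in the multiplicative case.
Both are impossible since $\Bbbk\subset K$. So $\pi_x$ is a unit of~$\mathcal O$.

Let $p_t$, $p_x$, $p_y$ be the symbols of the derivations,
and let $\mathfrak j\subset\mathcal O[p_t,p_x,p_y]$ be the radical of the ideal of principal symbols of the operators annihilating~$u$.
Gabber's theorem~\cite{Gabber} states that such a radical is closed under the Poisson bracket
for any filtered $\mathbb Q$-algebra whose graded algebra is commutative and Noetherian.
We have $p_x\in\mathfrak j$ because $\fL u=0$.
Also $\pi p_t,\pi p_y\in\mathfrak j$ because $u$ satisfies linear ordinary differential equations in~$t$ and in~$y$ over~$K(\theta)$.
Taking brackets with~$p_x$ gives $\pi_xp_t,\pi_xp_y\in\mathfrak j$.
Thus all three symbols belong to~$\mathfrak j$, and $E_{\mathcal O}$ is finitely generated.

\medskip\noindent\emph{The remaining places.}
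These are $\theta=\infty$ and, in the multiplicative case, $\theta=0$.
Replacing $\theta$ by~$1/\theta$ if needed, suppose that $E_{\mathcal O}$ is not finitely generated at $\theta=\infty$.
We must find a nonzero completely invariant element of $V_{K(\theta)}(u)$.

Let $\lambda$ be a new constant. Define the differential embedding $\iota\colon K(\theta)\to\U(\lambda)$ over~$K$ by
$\iota(\theta)=\theta+\lambda$ in the additive case and $\iota(\theta)=\lambda\theta$ in the multiplicative case.
The place $\lambda=\infty$ restricts to $\theta=\infty$.
Extend the scalars of~$E$ along~$\iota$ to Puiseux series in~$1/\lambda$.
The resulting module has no lattice stable under the derivations,
since a multiple of such a lattice would contain~$E_{\mathcal O}$.
By Lemma~\ref{lem:Formal}, the system~$\iota(J)$ has a formal solution
\[
v=\e^S,\qquad S=\sum_{j\leqslant s}S_j\lambda^j,\qquad j\in\tfrac1e\mathbb Z,\quad S_j\in\U,\quad s>0,\quad{\rm d}S_s\ne0.
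\]
Since $\iota$ fixes~$\fL$, the series~$S$ satisfies~\eqref{eq:Ric}.
Put $h:=S_s$. The coefficient of~$\lambda^{2s}$ gives $h\in\Bbbk$, and so $h_t+xh_y\ne0$.
Then~\eqref{eq:Ric} shows that the leading term of~$S_x$ is $\zeta\lambda^{s/2}$, where $\zeta^2=h_t+xh_y$.
In particular, $S_j\in\Bbbk$ for $j>s/2$.
For $j<s/2$, the coefficient of $\lambda^{j+s/2}$ expresses $2\zeta S_{j,x}$
as a differential polynomial over~$\Bbbk[x]$ in the~$S_i$ with $i>j$.

Let $R:=\Bbbk[x]$ if $h_y=0$.
Otherwise, let $R:=\Bbbk[\xi^{\pm1},\ell]$ with $\xi$ and~$\ell$ as in Lemma~\ref{lem:Monodromy} for $x_*=-h_t/h_y$.
The ring~$R$ is stable under the derivations, contains $\Bbbk$ and~$\zeta^{\pm1}$, and satisfies $\p_xR=R$.
By induction, all $S_j\in R$.
Let $F$ be the fraction field of~$R$.
Since $v$ is $\U(\lambda)$-finite, expanding coefficients in a basis of~$\U$ over~$F$ shows that it is $F(\lambda)$-finite, say of rank~$n$.

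It remains to specialize~$\lambda$. Put $\lambda_0=0$ in the additive case and $\lambda_0=1$ in the multiplicative case,
and let $\mathcal O_0\subset\U(\lambda)$ be the local ring at~$\lambda_0$.
Then $\iota(K(\theta))\subset\mathcal O_0$, and evaluation at~$\lambda_0$ is a left inverse of~$\iota$.
Since $\iota(J)v=0$, the nonzero module $\Lambda:=\mathcal O_0[\p_t,\p_x,\p_y]v$ is finitely generated over~$\mathcal O_0$.
By Nakayama's lemma, $\bar\Lambda:=\Lambda/(\lambda-\lambda_0)\Lambda$ is a nonzero finite-dimensional $\D_\U$-module.
It is generated by the class~$\bar v$ of~$v$, and $J\bar v=0$.
Any $n+1$ derivatives of~$v$ satisfy a linear relation with coefficients in~$F[\lambda]$ that do not all vanish at~$\lambda_0$.
Hence $\bar v$ is $F$-finite.
A nonzero homomorphism $\bar\Lambda\to\U$ maps~$\bar v$ to a nonzero $F$-finite element of $V_{K(\theta)}(u)$.
This element is completely invariant by Theorem~\ref{thm:Rational} or Lemma~\ref{lem:Monodromy}.
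\end{proof}

\begin{lemma}\label{lem:PV}
Let $\Bbbk(x)\subset K\subset K'\subset\U$, where $K'$ is a Picard--Vessiot extension of~$K$.
Then every $K'$-finite solution of~\eqref{eq:L} is $K$-finite.
\end{lemma}

\begin{proof}
After replacing~$K$ by a finite extension, the Galois group~$\Gamma$ is connected.
A connected complex linear algebraic group is generated by its subgroups isomorphic to $\mathbb G_{\rm a}$ or~$\mathbb G_{\rm m}$,
and hence is a finite product $H_1\cdots H_r$ of such subgroups \cite[Proposition~2.2]{Borel}.
For each~$i$, the field~$K'$ is an extension of the fixed field $K'^{H_i}$ of the kind considered in Lemma~\ref{lem:Step}.

Let $J_0$ be the annihilator of a $K'$-finite solution~$u$.
We construct left ideals $J_0\supset J_1\supset\dots\supset J_r\ni\fL$ of finite codimension in~$\D_{K'}$ such that $J_i$ is $H_i$-stable.
The ideal~$J_{i-1}$ is the annihilator of a basis of its solution space in~$\U$.
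By Lemma~\ref{lem:Step}, the elements of this basis are $K'^{H_i}$-finite.
We take for~$J_i$ the ideal generated by their common annihilator over~$K'^{H_i}$.

For $g=h_1\cdots h_r$ with $h_i\in H_i$, we get $gJ_r\subset h_1\cdots h_{r-1}J_{r-1}\subset\dots\subset J_0$.
Thus $\sum_{g\in\Gamma}gJ_r$ is a $\Gamma$-stable left ideal of finite codimension that annihilates~$u$.
Its reduced echelon basis has coefficients in~$K$, and so $u$ is $K$-finite.
\end{proof}

\begin{theorem}\label{thm:Main}
An analytic solution of the equation~\eqref{eq:L} is of closed form if and only if it is completely invariant.
For the Kolmogorov equation~\eqref{eq:K}, this holds if and only if the solution is $\C(t,x,y)$-finite.
\end{theorem}

\begin{proof}
A completely invariant solution is $\M_t(x,y)$-finite and hence of closed form.
Conversely, let $u\in K_m$ for a chain~\eqref{eq:Tower}.
Put $K_0':=\Bbbk(x)$, and let $K_i'$ be the Picard--Vessiot extension of~$K_{i-1}'$ generated by $V_{K'_{i-1}}(\theta_i)$.
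Then $u\in K'_m$. Applying Lemma~\ref{lem:PV} $m$ times, we find that $u$ is $\Bbbk(x)$-finite.
By Theorem~\ref{thm:Rational}, it is completely invariant.
The last claim is Lemma~\ref{lem:Ann} with $k=\C(t)$.
\end{proof}

\section{Classification of elementary and Liouvillian solutions}\label{sec:Elem}

From now on, solutions are analytic functions.
For $\beta=0$, let $G$ be the essential point symmetry group of~\eqref{eq:K} from~\cite[Section~3]{KBP}, taken with complex parameters.
It acts on local solutions and normalizes~$\A$.
Its subgroup ${\rm SL}(2,\C)$ acts on the operators~$\fP_f$ as on the binary cubics~$f$,
and its Heisenberg subgroup adds arbitrary constants to $\fP^0,\dots,\fP^3$.

A solution~$\e^q$ is \emph{Gaussian} if $q$ is a polynomial of degree at most two in~$(x,y)$ with coefficients depending on~$t$.
For such~$q$, the equation~\eqref{eq:Ric} is a normal system of ordinary differential equations for the coefficients.
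So $q$ can be prescribed arbitrarily at $t=t_0$.
An analytic solution is determined by its restriction to $t=t_0$, where $\A$ acts as the whole Weyl algebra in~$(x,y)$.
Hence $\A\e^q$ is a simple module, isomorphic to $\C[x,y]\e^{q|_{t=t_0}}$,
and it consists of all solutions $P\e^q$ with $P$ polynomial in~$(x,y)$.

We call a solution \emph{basic} if it is Gaussian or if $\beta=0$ and it is the image of $u^4$ or~$u^5$ under an element of~$G$.
Basic solutions have rank one over $\M_t(x,y)$.

\begin{lemma}\label{lem:ExpPol}
Let $u=P\e^S\ne0$ be a solution of~\eqref{eq:L}, where $P$ and~$S$ are polynomials in~$x$ with coefficients analytic in~$(t,y)$.
Then either $u\in\A v$ for a Gaussian solution~$v$,
or $\beta=0$ and $u\in\A\Phi u^4\oplus\A\Phi u^5$ for some $\Phi\in G$.
The module~$\A v$ is simple for every basic solution~$v$.
\end{lemma}

\begin{proof}
We may assume that $P=x^n+p_1x^{n-1}+\dots+p_n$. The equation reads
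\[
P_t+xP_y-P_{xx}-2S_xP_x+UP=0,\qquad U:=S_t+xS_y+\beta y^2-S_x^2-S_{xx}.
\]
Comparing degrees gives $S=ax^3+bx^2+cx+d$ and $U=6anx+R$, where $R:=d_t+\beta y^2-c^2-2b$.
The remaining conditions are
\begin{gather}
a_y=9a^2,\quad a_t+b_y=12ab,\quad b_t+c_y=4b^2+6ac,\quad c_t+d_y=4bc+6a(n+1),\label{eq:abcd}\\
\begin{split}
p_{j,y}+6ajp_j={}&-Rp_{j-1}-p_{j-1,t}+4b(n-j+1)p_{j-1}+2c(n-j+2)p_{j-2}\\
&+(n-j+3)(n-j+2)p_{j-3},\qquad j=1,\dots,n+1,
\end{split}\label{eq:pj}
\end{gather}
with $p_0=1$ and $p_{n+1}=p_{-1}=p_{-2}=0$.
If $a=0$, then $b$, $c$, $d$ are polynomials in~$y$ of degrees at most 0, 1, 2, and all~$p_j$ are polynomials in~$y$.
At a fixed time, $u$ is then a polynomial times a Gaussian, which gives the first alternative.

\medskip\noindent\emph{The cubic phase.}
Let $a\ne0$, so that $a=-\frac19(y-\phi(t))^{-1}$. The change of variables
\begin{gather}\label{eq:Shift}
\tilde x=x-\phi',\quad\tilde y=y-\phi,\quad
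u=\e^{-\frac12\phi''\tilde x+\frac12\phi'''\tilde y+\psi(t)}\tilde u,\qquad\psi'=-\tfrac14(\phi'')^2-\beta\phi^2,
\end{gather}
adds to~$\fL$ the term $\kappa\tilde y$ with $\kappa:=\frac12\phi''''+2\beta\phi$. We omit the tildes.
Now $a=-1/(9y)$, and the equations~\eqref{eq:abcd} and~\eqref{eq:pj} hold with $R=d_t+\beta y^2+\kappa y-c^2-2b$. They give
\[
b=b_0y^{-\frac43},\qquad c=-4b_0^2y^{-\frac53}+c_0y^{-\frac23}-3b_0'y^{-\frac13},\qquad d_y=4bc-c_t-\frac{2(n+1)}{3y},
\]
where $b_0$ and~$c_0$ are functions of~$t$.
By induction, $d$ and all~$p_j$ lie in $\M_t[y^{\pm1/3},\ln y]$.
Suppose that one of $\beta$, $\kappa$, $b_0$, $c_0$ is not identically zero, and take the first such function in this list.
Then $R$ has the leading term $R_0y^{\rho-1}$ shown below.
\[
\begin{array}{c|cccc}
\mbox{first nonzero function}&\beta&\kappa&b_0&c_0\\\hline
\mbox{limit}&y\to\infty&y\to\infty&y\to0&y\to0\\
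R_0&\beta&\kappa&-16b_0^4&-c_0^2\\
\rho&3&2&-7/3&-1/3
\end{array}
\]
In each case, induction on~$j$ shows that $p_j$ has the leading term $C_jy^{\rho j}$, where
\[
C_0=1,\qquad j\big(\rho-\tfrac23\big)C_j=-R_0C_{j-1}.
\]
Indeed, $-Rp_{j-1}$ strictly dominates the other terms on the right-hand side of~\eqref{eq:pj},
and $y^{\rho j}$ strictly dominates the solution $y^{2j/3}$ of the homogeneous equation.
Thus $C_{n+1}\ne0$, which contradicts $p_{n+1}=0$.
Therefore, $\beta=\kappa=b_0=c_0=0$. In particular, $\phi$ is a polynomial of degree at most three, and~\eqref{eq:Shift} belongs to~$G$.

\medskip\noindent\emph{The module of cubic solutions.}
It remains to describe the $\A$-module~$\mathcal N$ of solutions $w\e^{-x^3/(9y)}$ of~\eqref{eq:K} with $w=\sum_{j=0}^nw_jx^j$, $n\geqslant0$.
By the above, $w_j\in\M_t[y^{\pm1/3},\ln y]$ and $w_n=\mu(t)y^{-2(n+1)/3}$.
For $\mu\ne0$, we call $n$ the degree and $\mu$ the symbol of the solution. The equation for~$w$ is
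\[
w_t=Hw,\qquad H:=\p_x^2-\frac{2x^2}{3y}\p_x-\frac{2x}{3y}-x\p_y.
\]
Give $x$, $y$ and $\ln y$ the weights 1, 3 and~0. The operator~$H$ lowers weights by~2, and $w$ involves finitely many weights.
Descending from the top weight, we see that $w$ is a polynomial in~$t$.
The group~$G$ contains a transformation that acts on~$\mathcal N$ by
\[
w\mapsto t^{-2}w\left(-\frac1t,\ \frac xt-\frac{3y}{t^2},\ \frac y{t^3}\right).
\]
It changes the symbol to $t^n\mu(-1/t)$, up to a constant factor, and the new symbol is also a polynomial.
Hence $\mu$ is a polynomial of degree at most~$n$.

Splitting by the exponents of~$y$ modulo~$\mathbb Z$, we obtain $\mathcal N=\mathcal N_0\oplus\mathcal N_1\oplus\mathcal N_2$,
where the submodule~$\mathcal N_r$ involves the exponents from $-\frac23(r+1)+\mathbb Z$.
The degrees of its nonzero elements are congruent to~$r$ modulo~3.
If $\mathcal N_2\ne0$, then applying a power of~$\p_t$ gives a nonzero element of~$\mathcal N_2$ with $Hw=0$, that is,
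\[
(j+3)(j+2)w_{j+3}=w_{j,y}+\frac{2(j+1)}{3y}w_j,\qquad j\geqslant-1,\quad w_{-1}=0.
\]
This yields $w_2=w_5=\dots=0$, a contradiction. So $\mathcal N_2=0$.

The operators $\p_t$ and~$\mathfrak K$ act on symbols in degree~$n$ as $\mu\mapsto\mu'$ and $\mu\mapsto t^2\mu'-nt\mu$.
This action is irreducible on the polynomials of degree at most~$n$.
The operator~$\fP^i$ raises the degree by~3 and multiplies the symbol by~$t^i/9$.
Consequently, a submodule $M\subset\mathcal N_r$ with an element of degree~$n$
realizes all possible symbols in the degrees $n,n+3,n+6,\dots$.
Thus $\mathcal N_r/M$ is finite-dimensional and hence zero.
So $\mathcal N_0$ and~$\mathcal N_1$ are simple. They contain $u^4$ and~$u^5$, respectively, and the lemma follows.
\end{proof}

The first step of the next proof is the classical argument for Liouvillian solutions of ordinary differential equations, cf.~\cite{PS,Singer}.

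\begin{lemma}\label{lem:Quot}
For every nonzero Liouvillian solution~$u$ of~\eqref{eq:L}, there is an $\A$-homomorphism of~$\A u$ onto~$\A v$, where $v$ is basic.
If $v_1$ is the image of~$u$ and $Q_1,\dots,Q_l$ generate~$I_{v_1}$, then the kernel is generated by the solutions~$Q_iu$.
Their ranks over $\M_t(x,y)$ are smaller than that of~$u$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Main}, the system defined by $\fL$ and~$I_u$ is of finite type.
After shrinking~$\Omega$, its solution space~$V$ consists of holomorphic functions.
Let $u\in K_m$ for a Liouvillian chain~\eqref{eq:Tower},
and let $\Gamma_i\subset{\rm GL}(V)$ be the Galois group of the extension of~$K_i$ generated by~$V$.
Each~$\Gamma_i$ either has finite index in~$\Gamma_{i-1}$ or is normal in it with abelian quotient.
Hence the $m$th derived subgroup of the identity component~$\Gamma_0^\circ$ lies in~$\Gamma_m$ and fixes~$u$.
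On the fixed vectors of this subgroup, $\Gamma_0^\circ$ acts as a connected solvable group.
By the Lie--Kolchin theorem, it has a common eigenvector $w\in V\setminus\{0\}$.
Then $w_x/w$ is algebraic over $\M_{t,y}(x)$.
Since $w$ is entire in~$x$, the function $w_x/w$ is rational in~$x$ and has only simple poles with positive integer residues.
Thus $w$ is of the form considered in Lemma~\ref{lem:ExpPol}.

We have $I_u\subset I_w$, so $\A u$ maps onto~$\A w$.
By Lemma~\ref{lem:ExpPol}, the latter module maps onto~$\A v$ for a basic~$v$.
The kernel of the composition is~$I_{v_1}u$.
By Lemma~\ref{lem:Ann}, the assignment $u\mapsto v_1$ also defines a nonzero homomorphism of $\D_{\M_t(x,y)}$-modules.
It annihilates all~$Q_iu$, which proves the claim on ranks.
\end{proof}

\begin{theorem}\label{thm:Elem}
The elementary solutions of the equation~\eqref{eq:L} are exactly the finite sums $\sum_jQ_jv_j$, where $Q_j\in\A$ and the~$v_j$ are basic.
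More specifically:

(i) If $\beta\not\equiv0$, they are the finite sums of solutions $P\e^q$ with $P$ polynomial and $q$ at most quadratic in~$(x,y)$.

(ii) For the Kolmogorov equation~\eqref{eq:K}, they are the finite sums
\[
\bullet\ \ u=\sum_jQ_j(\fP^0,\fP^1,\fP^2,\fP^3)\,\Phi_ju^{i_j},
\]
where the $Q_j$ are noncommutative polynomials, $\Phi_j\in G$, and $u^1,\dots,u^5$ are given in~\eqref{eq:Seeds}.
\end{theorem}

\begin{proof}
The listed sums are elementary.
For the converse, let $\mathcal X$ be the ring of finite sums $\sum R_i\e^{S_i}$
with $R_i\in\M_{t,y}(x)$ and distinct $S_i\in x\M_{t,y}[x]$.
It is stable under the derivations, and the exponentials~$\e^{S_i}$ are linearly independent over $\M_{t,y}(x)$.
If a solution lies in~$\mathcal X$, then each term $R_i\e^{S_i}$ is a solution.
By Lemma~\ref{lem:Entire}, $R_i$ is then a polynomial in~$x$, and Lemma~\ref{lem:ExpPol} applies to this term.
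So it suffices to prove that every elementary solution $u\ne0$ belongs to~$\mathcal X$.

We use induction on the rank of~$u$ over $\M_t(x,y)$. Take $v_1$ and~$Q_i$ from Lemma~\ref{lem:Quot}.
The solutions~$Q_iu$ are elementary and have smaller rank, so they lie in~$\mathcal X$.
The function~$v_1$ is a unit of~$\mathcal X$, and $v_{1,x}/v_1\in\M_t(x,y)$.
By Lemma~\ref{lem:Ann}, the operator $\p_x-v_{1,x}/v_1$ belongs to the left ideal generated by $\fL$ and the~$Q_i$.
Therefore, $(u/v_1)_x=\sum R_i\e^{S_i}\in\mathcal X$.

We apply Liouville's theorem on integration in finite terms~\cite{Ritt,Ros} to the derivation~$\p_x$ with the constant field~$\Bbbk$.
It states that if $\sum R_i\e^{S_i}$ has an elementary primitive, then for each $S_i\ne0$
the equation $\tilde R_{i,x}+S_{i,x}\tilde R_i=R_i$ has a solution $\tilde R_i\in\Bbbk(x)$.
This solution is unique, and so it lies in $\M_{t,y}(x)$.
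The function $u/v_1-\sum_{S_i\ne0}\tilde R_i\e^{S_i}$ is single-valued in~$x$ by Lemma~\ref{lem:Entire},
and its $x$-derivative is rational in~$x$. Hence it is itself rational in~$x$, and $u\in\mathcal X$.

It remains to reduce the Gaussian solutions of~\eqref{eq:K} to $u^1$, $u^2$ and~$u^3$, cf.~\cite[Section~4]{KBP}.
A Gaussian solution~$\e^q$ is annihilated by the two commuting elements of~$\A$ that equal $\p_x-q_x$ and $\p_y-q_y$ at $t=t_0$.
Using the Heisenberg subgroup of~$G$, we may assume that they span a plane $\Pi\subset\langle\fP^0,\dots,\fP^3\rangle$.
Every pencil of complex binary cubics contains a cubic with a multiple root, so we may also assume that $\fP^0\in\Pi$ or $\fP^1\in\Pi$.
If $\fP^0\in\Pi$, then $\Pi\subset\langle\fP^0,\fP^1,\fP^2\rangle$,
and a shift of~$t$ gives $\langle\fP^0,\fP^1\rangle$ or $\langle\fP^0,\fP^2\rangle$.
If $\Pi$ contains~$\fP^1$ but no cubic with a triple root, then $\Pi=\langle\fP^1,\fP^3+\varepsilon\fP^0\rangle$ with $\varepsilon\ne0$,
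and a scaling gives $\varepsilon=1$.
The solutions annihilated by these three planes are the multiples of $u^1$, $u^2$ and~$u^3$, respectively.
\end{proof}

\begin{theorem}\label{thm:Liouv}
A solution~$u$ of the equation~\eqref{eq:L} is Liouvillian if and only if
the module~$\A u$ has a finite composition series in which each factor is isomorphic to~$\A v$ for a basic solution~$v$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:Quot} by induction on the rank.
For sufficiency, let $0=M_0\subset\dots\subset M_r=\A u$ be such a series.
Choose $w_j\in M_j$ that is mapped to the basic solution~$v_j$ by the isomorphism $M_j/M_{j-1}\simeq\A v_j$.
Then $\fL w_j=0$ and $I_{v_j}w_j\subset M_{j-1}$.
By Lemma~\ref{lem:Ann}, we have
\[
\p_iw_j-\frac{\p_iv_j}{v_j}\,w_j\in\D_{\M_t(x,y)}M_{j-1},\qquad i\in\{t,x,y\}.
\]
Thus, if $M_{j-1}$ lies in a Liouvillian extension, then $w_j$ is obtained from this extension and~$v_j$ by one quadrature.
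\end{proof}

For example, $u=\mathop{\rm erf}\big(x/(2\sqrt t\,)\big)$ is a Liouvillian solution of~\eqref{eq:K},
and $\A u$ has the composition factors $\A u^2$ and~$\A u^1$.
For $\beta=0$, the last proof works with $\C(t)$ in place of~$\M_t$.
So the elementary, Liouvillian and closed-form solutions of~\eqref{eq:K} are the same
whether the chain~\eqref{eq:Tower} starts from $\M_{t,y}(x)$ or from $\C(t,x,y)$.

\section{On heat and Kramers equations}\label{sec:Kramers}

The solutions of the heat equation are the solutions of~\eqref{eq:K} that do not depend on~$y$.

\begin{corollary}
A solution of $u_t=u_{xx}$ is of closed form if and only if it is annihilated
by a nonzero element of the Weyl algebra generated by $\p_x$ and $2t\p_x+x$.
The elementary solutions are the linear combinations of
\[
\bullet\ \ \p_\lambda^n\,\e^{\lambda x+\lambda^2t},\qquad
\bullet\ \ \p_x^n\Big((t-t_0)^{-\frac12}\e^{-\frac{(x-x_0)^2}{4(t-t_0)}}\Big),\qquad n\geqslant0,\quad\lambda,t_0,x_0\in\C.
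\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Main}, a closed-form solution is $\C(t,x)$-finite.
It therefore satisfies a linear equation in~$x$ with coefficients in~$\C[t,x]$,
and the argument of Lemma~\ref{lem:Ann} yields the required operator. The converse is clear.
For an elementary solution, each term $R_i\e^{S_i}$ from the proof of Theorem~\ref{thm:Elem} is independent of~$y$.
Hence it has a quadratic phase. At a fixed time, it is a polynomial times a Gaussian in~$x$,
and the listed solutions span all such data.
\end{proof}

Now consider the Kramers equation with linear force,
\begin{gather}\label{eq:Kramers}
u_t+xu_y=kyu_x+\gamma(xu+u_x)_x,\qquad\gamma\ne0.
\end{gather}
We scale $x$ and~$y$ by the same factor to make the diffusion coefficient equal to one.
Choose a constant~$\sigma$ with $\sigma^2=\frac1{10}(\gamma^2-2k)$, and set
\begin{gather*}
\tilde t=\int\e^{2\sigma t}\,{\rm d}t,\qquad\tilde x=\e^{\sigma t}(x+3\sigma y),\qquad\tilde y=\e^{3\sigma t}y,\\
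u=\exp\Big(\big(\sigma-\tfrac14\gamma\big)x^2+\tfrac12(3\sigma^2-k)xy+\big(3\sigma^3-\tfrac14\gamma k\big)y^2+\big(2\sigma+\tfrac12\gamma\big)t\Big)\tilde u.
\end{gather*}
Direct substitution maps~\eqref{eq:Kramers} to the equation~\eqref{eq:L} with
\[
\beta=\tfrac1{400}\e^{-8\sigma t}(16k-3\gamma^2)(4k+3\gamma^2).
\]
The transformation preserves the three classes of functions defined in Section~\ref{sec:Prelim},
as well as the class of polynomials times Gaussians.
Theorems~\ref{thm:Main} and~\ref{thm:Elem} thus give the following.

\begin{corollary}
The closed-form solutions of~\eqref{eq:Kramers} are exactly the pullbacks of the completely invariant solutions of~\eqref{eq:L}.
If $k\notin\{-\frac34\gamma^2,\frac3{16}\gamma^2\}$, every elementary solution of~\eqref{eq:Kramers}
is a finite sum of polynomials times Gaussians in~$(x,y)$.
For the two exceptional values, there are other elementary solutions,
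and all elementary solutions are pullbacks of those in Theorem~\ref{thm:Elem}(ii).
\end{corollary}

The exceptional values are those for which the essential Lie invariance algebra is eight-dimensional~\cite{SS}.
For them, the point equivalence to~\eqref{eq:K} was found in~\cite[Section~9]{KBP}.

\section{Conclusion}\label{sec:Concl}

For the Kolmogorov equation, the heat equation and the Kramers equations with linear force,
being of closed form is a symmetry property of a solution.
Any method that produces closed-form solutions of these equations can only return solutions of their generalized reductions of finite type.
For elementary solutions of~\eqref{eq:K}, the Lie invariant solutions and recursion operators of~\cite{KBP} already suffice.

The notion of closed form has limits.
It does not cover theta functions or Painlev\'e transcendents of arguments involving~$x$, infinite series,
or general integrals over an auxiliary variable.
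The restriction to one diffusion direction is essential,
since $\exp\exp(x_1+{\rm i}x_2)$ is an elementary solution of the heat equation in two space dimensions and is not finite over the rational functions.

Two natural problems remain open.
One is to extend Theorem~\ref{thm:Main} to the chains $u_t+x_1u_{x_2}+\dots+x_{n-1}u_{x_n}=u_{x_1x_1}$ with $n\geqslant3$,
where the main difficulty is an analog of Theorem~\ref{thm:Rational}.
The other is to classify the closed-form solutions of Kramers equations with nonlinear force,
for which the Weyl algebra used in Lemma~\ref{lem:Ind} is not available.

\appendix

\section{Formal solutions of systems of finite type}\label{sec:Formal}

We need a version of the Hukuhara--Turrittin--Levelt theorem~\cite{Levelt,Wasow} for commuting derivations.
The proof follows the classical one.
Let $\mathcal P$ be one of two differential fields:
\begin{itemize}\itemsep=0ex
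\item[(I)] the Puiseux series in $\epsilon=1/\lambda$ over~$\U$, where $\lambda$ is a constant, with $(D_1,D_2,D_3):=(\p_t,\p_x,\p_y)$;
\item[(II)] the Puiseux series in $\epsilon=1/x$ over~$\Bbbk$, with $(D_1,D_2,D_3):=(\p_t,x\p_x,\p_y)$.
\end{itemize}
The~$D_i$ commute and do not decrease the order in~$\epsilon$.
Each construction below involves a single root of~$\epsilon$, so we may work with a discrete valuation.
A \emph{lattice} is the span of a basis over the series without poles,
and its \emph{reduction} is its quotient modulo the positive powers of~$\epsilon$.

\begin{lemma}\label{lem:Formal}
Every nonzero finite-dimensional $\D_{\mathcal P}$-module~$E$ has a one-dimensional quotient~$\mathcal Pv$.
In case~{\rm(I)}, if no lattice in~$E$ is stable under all~$D_i$,
then the quotient can be chosen so that ${\rm d}v/v$ has a pole.
\end{lemma}

\begin{proof}
Put $n:=\dim E$. For each~$i$, take a cyclic vector~$m$ for~$D_i$ \cite[Chapter~2]{PS} and write $D_i^nm=\sum_{j<n}a_jD_i^jm$.
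Let $\mu_i\geqslant0$ be the least rational number such that no $\epsilon^{(n-j)\mu_i}a_j$ has a pole.
The lattice with the basis $\epsilon^{j\mu_i}D_i^jm$, $0\leqslant j<n$, is stable under $\epsilon^{\mu_i}D_i$.

Suppose that $\mu_i>0$.
Then $\epsilon^{\mu_i}D_i$ induces on the reduction a linear map~$\bar A$, whose companion matrix is not nilpotent.
The decomposition into generalized eigenspaces of~$\bar A$ lifts to a $D_i$-stable decomposition $E=\bigoplus E_\alpha$.
This is the splitting lemma~\cite{Wasow}, proved by solving one Sylvester equation in each order of~$\epsilon$.
For $\alpha\ne\alpha'$, the component $E_\alpha\to E_{\alpha'}$ of any~$D_j$ is $\mathcal P$-linear and commutes with~$D_i$.
If it were nonzero, its leading coefficient would intertwine linear maps with disjoint spectra.
So each~$E_\alpha$ is a submodule.

Suppose that all $\mu_i=0$.
Then the powers of each~$D_i$ map any lattice into a fixed larger lattice.
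Since the~$D_i$ commute, there is a lattice stable under all of them.
In case~(I), we construct a basis annihilated by the~$D_i$ order by order in~$\epsilon$, solving compatible linear systems in~$\U$.
In case~(II), we pass to the dual module, which also has a stable lattice.
The map induced by~$x\p_x$ on its reduction commutes with $\p_t$ and~$\p_y$, so its eigenvalues lie in~$\C$.
The Frobenius method gives an eigenvector of~$x\p_x$ in the dual module with an eigenvalue in~$\C$.
The corresponding eigenspace is finite-dimensional over~$\Bbbk$ and is stable under $\p_t$ and~$\p_y$.
Hence it contains a nonzero vector annihilated by both, which spans a one-dimensional submodule of the dual.
In both cases, $E$ has a one-dimensional quotient.

We now prove the first claim by induction on~$n$.
The traces of the matrices of the derivations form a closed 1-form.
Tensoring~$E$ with a one-dimensional module, we can make them zero in some basis.
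In any other basis, they are logarithmic derivatives $D_ig/g$ and have no poles.
If all $\mu_i=0$, we are done.
If some $\mu_i>0$, then $\bar A$ is traceless and not nilpotent, so it has at least two eigenvalues.
Then $E$ is decomposable, and the induction hypothesis applies to a summand.

For the second claim, we return to the original module~$E$.
Since it has no stable lattice, some $\mu_i>0$.
Take a one-dimensional quotient~$\mathcal Pv$ of a summand~$E_\alpha$ with $\alpha\ne0$.
The leading term of $D_iv/v$ is then $\alpha\epsilon^{-\mu_i}$.
\end{proof}

\end{document}
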